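# A short proof of local–global compatibility for multivariable $(\varphi,\mathcal O_K^\times)$-modules in the semisimple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuil, Herzig, Hu, Morra and Schraen proved that $D_A(\pi)\cong D_A^\otimes(\bar r_v(1))$ for the representations $\pi$ of $\mathrm{GL}_2(K)$ in the mod $p$ cohomology of Shimura curves, when $\bar r_v$ is semisimple and sufficiently generic. We give a short proof. A minimal-counterexample argument replaces the main computation, and the isomorphism is then given by a generating series. The local theorem is obtained under weaker genericity and for any multiplicity.

## 1. Introduction

Let $K/\mathbb Q_p$ be unramified of degree $f$, let $q=p^f$, and let $\mathbb F\supseteq\mathbb F_q$ be a large finite field. Put $K_0=\mathrm{GL}_2(\mathcal O_K)$ and $K_1=1+pM_2(\mathcal O_K)$. Let $I\supset I_1$ be the upper Iwahori and pro-$p$ Iwahori subgroups. Let $\mathfrak m$ be the maximal ideal of the Iwasawa algebra $\Lambda$ of $I_1$ modulo its centre.

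Put $h_j=r_j+1$ and $h=\sum_{j=0}^{f-1}p^jh_j$, where the $r_j$ are integers. Let $\bar\rho$ be one of the Galois representations
$$\omega_f^\theta\otimes\big(\omega_f^h\,\mathrm{unr}(\lambda_0)\oplus\mathrm{unr}(\lambda_1)\big),\qquad \omega_f^\theta\otimes(\operatorname{ind}\omega_{2f}^h)\otimes\mathrm{unr}(\lambda_0).$$
Set $\kappa=0$ in the first case. Set $\kappa=1$ and $\lambda_1=\lambda_0$ in the second. As in [3], $\omega_f(p)=1$, $\mathrm{unr}(\lambda)(p)=\lambda$, and $\det\operatorname{ind}\omega_{2f}^h=\omega_f^h\,\mathrm{unr}(-1)$.

**Theorem 1.** *Assume $f+1\le r_j\le p-f-3$ for all $j$. Let $\pi$ be a smooth representation of $\mathrm{GL}_2(K)$ over $\mathbb F$ with a central character, such that:*

* **(H1)** *$(\pi^{I_1}\hookrightarrow\pi^{K_1})\cong D(\bar\rho)^{\oplus r}$ for some $r\ge1$, where $D(\bar\rho)$ is a Breuil–Paškūnas diagram with Breuil's constants (§2.3);*
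* **(H2)** *no character of $I$ occurring in $\pi^{I_1}$ occurs in $\pi[\mathfrak m^3]/\pi[\mathfrak m]$.*

*Then $\operatorname{gr}D_A(\pi)$ is finite free over $\operatorname{gr}A$, the map $\beta:D_A(\pi)\to A\otimes_{\varphi,A}D_A(\pi)$ is bijective, and*
$$D_A(\pi)\cong D_A^\otimes(\bar\rho^\vee(1))^{\oplus r}$$
*as étale $(\varphi,\mathcal O_K^\times)$-modules.*

### Previous results

The main theorem of [3] (Theorem 3.1.3 there) is the case $r=1$ under the stronger condition
$$\max\{12,2f-1\}\le r_j\le p-\max\{15,2f+2\},\tag{1}$$
with both bounds on $r_0$ raised by one if $\kappa=1$. Its global form is the following.

**Corollary 2** ([3, Theorem 1.2 and Corollary 3.1.4]). *Let $\pi\neq0$ be the multiplicity-one local factor at $v\mid p$ attached to $\bar r$ and to a definite or indefinite quaternion algebra, under the global hypotheses of [3, Corollary 3.1.4]. If $\bar r_v$ is semisimple and satisfies (1), then $D_A(\pi)\cong D_A^\otimes(\bar r_v(1))$.*

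The deduction is the same as in [3]. For $\bar\rho=\bar r_v^\vee$ and $r=1$, (H1) is [6, Theorem 5.36], and (H2) follows from [1, Theorems 1.5 and 8.3.14, Remark 8.4.5].

The proof in [3] starts from the theorem of [2] that $D_A(\pi)$ is étale of rank $2^f$, which rests on the long computation in [2, §3.2]. It strengthens that computation, develops a residue duality over $A$, and proves a delicate finiteness statement. It then computes the $\mathcal O_K^\times$-action and compares the two sides case by case. Wang [7, 8, 9] extended the result to non-semisimple $\bar r_v$ by more elaborate computations, and notes in [9] that no conceptual proof is known. I know of no simpler proof than that of [3] in the semisimple case.

### What is new

The proof below uses neither the rank and étaleness theorem of [2] nor the lemmas in the proof in [3]. Beyond the definitions, it quotes only the description of $D(\bar\rho)$ from [4, 5], the constituents of a principal series of $\mathrm{GL}_2(\mathbb F_q)$, and the structure of $\operatorname{gr}\Lambda$. The simplifications are these.

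1. The key identity, Proposition 6, is a variant of [3, Lemma 3.4.4]. We prove it by showing that a minimal counterexample lies in the $K_0$-socle.
2. The finiteness statement of [3, §3.6] becomes a formal consequence of that identity.
3. A generating series maps $\pi^\vee$ directly to an explicit étale module. No duality theory is needed, and freeness, rank and étaleness come out of the proof.
4. The $\mathcal O_K^\times$-action is needed only to leading order, and one change of basis treats reducible and irreducible $\bar\rho$ together.

The vectors $x_{\sigma,\ell}$ below are, up to normalisation, those of [3]. Building them recursively from low degree follows Wang [7]. We do not treat non-semisimple $\bar\rho$.

## 2. Definitions and quoted facts

Coordinates of $\ell\in\mathbb Z^f$ are indexed modulo $f$. Put
$$|\ell|=\sum_j\ell_j,\qquad\langle\ell\rangle=\sum_{j=0}^{f-1}p^j\ell_j,\qquad\varphi(\ell)_j=p\ell_{j+1}.$$
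Note that $|\ell|$ may be negative and that $\langle\varphi(\ell)\rangle\equiv\langle\ell\rangle\pmod{q-1}$. Write $e_j$ for the standard basis, $\mathbf 1=(1,\dots,1)$, $\mathcal B=\{0,\dots,p-1\}^f$ and $k!=\prod_jk_j!$. Our hypothesis gives $p\ge2f+4$.

### 2.1. The module $D_A(\pi)$

We recall the definitions of [2, §3.1] and [3, §§3.1–3.2]. Write $[x]=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $F=\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$, and let $\tilde t$ be the Teichmüller lift of $t\in\mathbb F_q$. The Iwasawa algebra of $\{[x]:x\in\mathcal O_K\}$ is
$$R=\mathbb F[[Y_0,\dots,Y_{f-1}]],\qquad Y_j=\sum_{t\in\mathbb F_q^\times}t^{-p^j}[\tilde t].$$
Let $\mathfrak n$ be its maximal ideal.

The ring $A$ consists of the series $\sum_{\ell\in\mathbb Z^f}a_\ell Y^\ell$ having, for each $M$, only finitely many nonzero terms with $|\ell|\le M$. It is filtered by the subspaces $A_n$ of series supported on $|\ell|\ge n$.

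The formulas $\varphi[x]=[px]$ and $a[x]=[ax]$, for $a\in\mathcal O_K^\times$, define actions on $R$ and $A$. They satisfy
$$\varphi(Y^\ell)=Y^{\varphi(\ell)},\qquad a(Y^\ell)\in\bar a^{\langle\ell\rangle}Y^\ell(1+A_1).$$
On $\pi$ we have $Fb=\varphi(b)F$ for $b\in R$.

Let $\Lambda$ act on $\pi^\vee$ by transposition, and let $\mathrm{Fil}^n\pi^\vee$ be the annihilator of $\pi[\mathfrak m^n]$. Put $\psi(\zeta)=\zeta\circ F$ and $a(\zeta)=\zeta\circ\operatorname{diag}(a^{-1},1)$. Then $D_A(\pi)$ is the completion of $\pi^\vee[Y^{-\mathbf 1}]$ for the filtration $\mathrm{Fil}^n=\bigcup_kY^{-k\mathbf 1}\mathrm{Fil}^{n+kf}\pi^\vee$. The operators $\psi$ and $a$ extend continuously, and
$$\beta(x)=\sum_{t\in\mathbb F_q}[\tilde t]\otimes\psi([-\tilde t]x).$$
If $\beta$ is bijective, one defines $\varphi$ by $\beta^{-1}=1\otimes\varphi$. It commutes with $\mathcal O_K^\times$.

Any étale $\varphi$-module over $A$, including $A$ itself, has an operator $\psi$ given by $\psi\big(\sum_t[\tilde t]\varphi(x_t)\big)=x_0$. For this $\psi$, the formula for $\beta$ gives the inverse of $1\otimes\varphi$.

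### 2.2. The module $D_A^\otimes$

For semisimple $\bar\rho'$, the module in [3, Theorem 1.2] is given by the following recipe. Put $X=\varphi(Y_0)/Y_0$ and $\varphi_q=\varphi^f$.

To an irreducible summand $(\operatorname{ind}\omega_{nf}^{h'})\otimes\mathrm{unr}(\lambda)$ of dimension $n\ge1$, attach the $\varphi_q$-module with basis $E,\varphi_qE,\dots,\varphi_q^{n-1}E$ and
$$\varphi_q^nE=\lambda^nX^{-h'}E.$$
It carries the semilinear $\mathcal O_K^\times$-action that commutes with $\varphi_q$ and satisfies $a(E)\in(1+A_1)E$.

Let $\mathcal M$ be the direct sum of these modules, and write $x^{(n)}=1\otimes x\in A\otimes_{\varphi^n,A}\mathcal M$. Then $D_A^\otimes(\bar\rho')=\bigotimes_{n=0}^{f-1}(A\otimes_{\varphi^n,A}\mathcal M)$, with the diagonal $\mathcal O_K^\times$-action and
$$\varphi\big(x_0^{(f-1)}\otimes\cdots\otimes x_{f-1}^{(0)}\big)=x_1^{(f-1)}\otimes\cdots\otimes x_{f-1}^{(1)}\otimes(\varphi_qx_0)^{(0)}.$$

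### 2.3. The diagram

A vector has *weight* $w\in\mathbb Z/(q-1)$ if $\operatorname{diag}(\tilde t,1)$ acts on it by $t^w$. Since the central character is fixed, a character of $I$ is determined by its weight. The operator $Y^k$ adds $\langle k\rangle$ to weights, and $F$ preserves them.

Let $\mathcal E$ be the set of the $2^f$ sequences $\epsilon\in\{0,1\}^{\mathbb Z}$ with $\epsilon_{j+f}\equiv\epsilon_j+\kappa\pmod2$. The sequence $\epsilon$ corresponds to the subset $J=\{0\le j<f:\epsilon_j=1\}$ used in [3, 4]. Put
$$(\delta\epsilon)_j=\epsilon_{j+1},\qquad m_j=\epsilon_j(1-\epsilon_{j+1}).$$
For $0\le j<f$, let $j^*\in\{1,\dots,f\}$ be congruent to $j$ modulo $f$. Put $g_0=h_0-\kappa$, and $g_j=h_j$ for $j>0$. Define
$$\begin{aligned}
s_j(\epsilon)&=r_j+(p-2h_j)\epsilon_j+\epsilon_{j^*-1}(1-2\epsilon_{j^*}),\\
d_j(\epsilon)&=g_j(\epsilon_{j+1}-\epsilon_j)+(p-1)m_j,\qquad c(\epsilon)=(p-1)\mathbf 1-d(\epsilon),\\
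w(\epsilon)&=\theta+\sum_{j=0}^{f-1}p^j(r_j-h_j\epsilon_j+pm_j).
\end{aligned}$$
Thus $s_j$ equals $g_j-1,\ g_j,\ p-1-g_j,\ p-2-g_j$ when $(\epsilon_{j-1},\epsilon_j)$ equals $(0,0),(1,0),(0,1),(1,1)$ respectively. Also $d_j=0$ if $\epsilon_j=\epsilon_{j+1}$, and $d_j=p-1-s_j(\delta\epsilon)$ otherwise. In particular
$$s_j\ge f,\qquad 0\le d_j\le p-2,\qquad 1\le c_j\le p-1.$$

In this notation, the standard facts about $D(\bar\rho)=(D_1\hookrightarrow D_0)$ are as follows.

* **(D1)** [5, §§11, 13] The socle of $D_0$ is $\bigoplus_{\epsilon\in\mathcal E}\sigma_\epsilon$. Here $\sigma_\epsilon$ is the twist of $\bigotimes_j(\mathrm{Sym}^{s_j(\epsilon)}\mathbb F^2)^{\mathrm{Fr}^j}$ whose $I_1$-fixed line has weight $w(\epsilon)$. Write $W=\{\sigma_\epsilon\}$.
* **(D2)** [5, §§13–14] $D_1$ is a sum of $3^f+(-1)^\kappa$ distinct characters of $I$.
* **(D3)** [5, §2] For a character $\chi$ of $I$ and its Weyl conjugate $\chi^s$, the representations $\operatorname{Ind}_I^{K_0}\chi$ and $\operatorname{Ind}_I^{K_0}\chi^s$ have the same constituents. If $\sigma_\epsilon$ is one of them, then $\chi$ has weight $w(\epsilon)+\sum_{j\in J'}p^j(p-1-s_j(\epsilon))$ for some $J'\subseteq\{0,\dots,f-1\}$.
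* **(D4)** ([5, §15], [4, §§4–5]) If $0\ne v\in\sigma_\epsilon^{I_1}$, the $K_0$-representation generated by $Fv$ has socle $\sigma_{\delta\epsilon}$. The vector $Sv=\sum_{t\in\mathbb F_q}t^{\langle d(\epsilon)\rangle}[\tilde t]Fv$ spans $\sigma_{\delta\epsilon}^{I_1}$. Here $0^0=1$.

Let $\epsilon$ have minimal period $N$, and let $n_\epsilon$ be the number of $n\in[0,N)$ with $(\epsilon_n,\epsilon_{n+1})=(0,1)$. "Breuil's constants" in (H1) means, as in [4, §6] and [3], that $S^N$ acts on $\sigma_\epsilon^{I_1}$ by
$$(-1)^{n_\epsilon(\kappa+\sum_jr_j)}\,\lambda_{\epsilon_0}\lambda_{\epsilon_1}\cdots\lambda_{\epsilon_{N-1}}.\tag{2}$$
The product of the $\lambda$'s is $\lambda_0^{(f-|J|)N/f}\lambda_1^{|J|N/f}$ if $\kappa=0$, and $(-\det\bar\rho(p))^{N/2}$ if $\kappa=1$.

Fix the isomorphism in (H1). Let $\Sigma$ be the resulting set of $r2^f$ irreducible summands of $\operatorname{soc}_{K_0}\pi$, with $\delta$ acting within each copy of the diagram. For $\sigma\in\Sigma$ of type $\epsilon$, write $c_\sigma,d_\sigma,w_\sigma$ for $c(\epsilon),d(\epsilon),w(\epsilon)$.

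### 2.4. The graded Iwasawa algebra

By [1, §5.3], $\operatorname{gr}\Lambda$ is generated in degree one by the classes $y_j$ of $Y_j$ and $z_j$ of $Z_j=\sum_{t\ne0}t^{-p^j}\left(\begin{smallmatrix}1&0\\p\tilde t&1\end{smallmatrix}\right)$. The only nonzero commutators among these generators are the $[y_j,z_j]$. These are central, and they are classes of elements in the augmentation ideal of the diagonal subgroup of $I_1$. The operator $Z_j$ subtracts $p^j$ from weights.

Suppose $u\in\pi$ is fixed by the lower triangular subgroup of $I_1$. Ordering monomials with the $y_j$ on the left gives $\mathfrak m^nu=\mathfrak n^nu+\mathfrak m^{n+1}u$. By smoothness,
$$\mathfrak m^nu=\mathfrak n^nu\qquad\text{for all }n\ge0.\tag{3}$$

## 3. Three elementary lemmas

**Lemma 3.** *Modulo $\varphi(\mathfrak n)R=(Y_0^p,\dots,Y_{f-1}^p)$, we have*
$$[x]\equiv\sum_{k\in\mathcal B}\bar x^{\langle k\rangle}\frac{(-Y)^k}{k!}\tag{4}$$
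*and, for $d\in\mathcal B$ with $d\ne(p-1)\mathbf 1$,*
$$\sum_{t\in\mathbb F_q}t^{\langle d\rangle}[\tilde t]\equiv(-1)^{f-1}d!\,Y^{(p-1)\mathbf 1-d}.\tag{5}$$

Formula (5) also appears as [2, Lemma 3.2.2.5].

*Proof.* The right side of (4) is the product of the truncated exponentials $\exp(-\bar x^{p^j}Y_j)$. It therefore defines an algebra homomorphism $R\to R/\varphi(\mathfrak n)R$. By orthogonality of the characters of $\mathbb F_q^\times$, this sends $Y_j$ to $Y_j$, so it is the projection.

Substitute (4) into the left side of (5). Only $k=(p-1)\mathbf 1-d$ survives, and it contributes $-(-Y)^k/k!$. Conclude by Wilson's identity $n!\,(p-1-n)!\equiv(-1)^{n+1}$. ∎

By (5), $S=(-1)^{f-1}d_\sigma!\,Y^{c_\sigma}F$ on $\sigma^{I_1}$. Along a $\delta$-orbit, $d_j$ takes the value $g_j$ once for each step $(0,1)$ of $\epsilon$, the value $p-1-g_j$ once for each step $(1,0)$, and is zero otherwise. By Wilson's identity, the product of the $d_\sigma!$ over the orbit is $(-1)^{n_\epsilon\sum_j(g_j+1)}$. This is exactly the sign in (2). Hence we can choose generators $v_\sigma$ of $\sigma^{I_1}$ such that
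$$Y^{c_\sigma}Fv_\sigma=\mu_\sigma v_{\delta\sigma},\qquad\mu_\sigma=(-1)^{f-1}\lambda_{\epsilon_0}\quad(\sigma\text{ of type }\epsilon).\tag{6}$$

**Lemma 4.** *If $v\in\pi^{K_1}$ and $g\in K_1$, then $(g-1)\,\mathfrak n^nFv\subseteq\mathfrak n^{n+p-2}Fv$ for all $n\ge0$.*

*Proof.* For $C\in M_2(\mathcal O_K)$ we have $F^{-1}(1+pC)F\in[C_{12}]K_1$. Applying this to $[-x]g[x]$ gives
$$g[x]Fv=[x]\,F\,[Q(x)]\,v,$$
where $Q\in\mathcal O_K[x]$ has degree at most two.

Let $\partial_j$ be the continuous linear endomorphism $[x]\mapsto\bar x^{p^j}[x]$ of $R$. It is a derivation, because $x\mapsto\bar x^{p^j}$ is additive. Hence $\partial_j\mathfrak n^n\subseteq\mathfrak n^{n-1}$.

Expand $[Q(x)]v$ by (4). We obtain, first for $b=[x]$ and then for all $b\in R$,
$$(g-1)\,bFv=\sum_{0\ne k\in\mathcal B}P_k(\partial_0,\dots,\partial_{f-1})(b)\cdot Y^{\varphi(k)}Fv,$$
where $P_k$ is a polynomial of degree at most $2|k|$. If $b\in\mathfrak n^n$, the $k$-th term lies in $\mathfrak n^{n+(p-2)|k|}Fv$. ∎

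Let $\mathcal P\subseteq\mathbb Z/(q-1)$ be the set of classes
$$w(\epsilon,t)=\theta+\sum_{j=0}^{f-1}p^j(r_j-h_j\epsilon_j+pt_j),\qquad\epsilon\in\mathcal E,\quad t_j\in\{\epsilon_j,\,1-\epsilon_{j+1}\}.$$
The smallest allowed value of $t_j$ is $m_j$, and $t=m$ gives $w(\epsilon)$.

**Lemma 5.**

* (a) *If $\operatorname{Ind}_I^{K_0}\chi$ has a constituent in $W$, the weight of $\chi$ lies in $\mathcal P$.*
* (b) *The weights of $\pi^{I_1}$ are the elements of $\mathcal P$, each with multiplicity $r$.*
* (c) *If $w\in\mathcal P$ is not of the form $w(\epsilon)$, then $w-p^j\in\mathcal P$ for some $j$.*
* (d) *If $i\ge0$ and $0<|i|<f$, then $w(\epsilon)-\langle i\rangle\notin\mathcal P$.*

*Proof.* (a) Take $\epsilon$ and $J'$ as in (D3). Let $\epsilon'\in\mathcal E$ differ from $\epsilon$ exactly at the indices in $J'+f\mathbb Z$. The expression
$$p\epsilon'_j(1-\epsilon_j)-h_j(\epsilon'_j-\epsilon_j)-\epsilon_{j^*-1}(\epsilon'_{j^*}-\epsilon_{j^*})$$
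equals $p-1-s_j(\epsilon)$ for $j\in J'$ and vanishes otherwise. Multiply by $p^j\equiv p^{j^*}$, sum over $j$, and add $w(\epsilon)$. The result is $w(\epsilon',t)$ with
$$t_j=(1-\epsilon_j)\epsilon'_j+\epsilon_j(1-\epsilon'_{j+1})\in\{\epsilon'_j,\,1-\epsilon'_{j+1}\}.$$

(b) By Frobenius reciprocity, (D1) and (a), all weights of $D_1$ lie in $\mathcal P$. The number of pairs $(\epsilon,t)$ is the trace of $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)^f\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^\kappa$, which is $3^f+(-1)^\kappa$. Now use (D2).

(c) Write $w=w(\epsilon,t)$. Some $t_j$ exceeds $m_j$, and we may lower it by one.

(d) Suppose $w(\epsilon)-\langle i\rangle=w(\epsilon',t)$. Then $\langle a\rangle\equiv0\pmod{q-1}$, where
$$a_j=h_j(\epsilon'_j-\epsilon_j)+(m_{j^*-1}-t_{j^*-1}-i_j).$$
The second bracket has absolute value at most $f$, so $-(p-2)\le a_j\le p-2$. This forces $\langle a\rangle=0$ in $\mathbb Z$, and then $a=0$. Since $h_j>f$, we get $\epsilon'=\epsilon$. Then $t\ge m$, so $i\le0$, a contradiction. ∎

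## 4. The key identity

A *tower of height $M$* is a finitely supported family $(x_\ell)_{\ell\in\mathbb Z^f,\ |\ell|\le M}$ in $\pi$ such that $Y_jx_\ell=x_{\ell-e_j}$ for all $j$ and $\ell$.

Each $\sigma\in\Sigma$ contains a tower $(v_{\sigma,i})$ of height $f$ such that $v_{\sigma,0}=v_\sigma$, the vector $v_{\sigma,i}$ has weight $w_\sigma-\langle i\rangle$, and $v_{\sigma,i}=0$ unless $i\ge0$. Indeed, in the usual polynomial model $[x]$ acts on $\sigma$ by $\prod_j\exp(\bar x^{p^j}\mathsf x_j\,\partial/\partial\mathsf y_j)$, so $Y_j$ acts by $-\mathsf x_j\,\partial/\partial\mathsf y_j$. Since $s_j\ge f$, we can take
$$v_{\sigma,i}=\bigotimes_j\mathsf x_j^{s_j-i_j}(-\mathsf y_j)^{i_j}/i_j!\qquad(i\ge0).$$

Fix $\sigma$. Every $\ell\in\mathbb Z^f$ can be written uniquely as
$$\ell=c_\sigma+\varphi(i)-k,\qquad i\in\mathbb Z^f,\quad k\in\mathcal B.\tag{7}$$
We have $p|i|=|\ell|+|k|-|c_\sigma|\le|\ell|+(p-2)f$, so $|i|<\max(|\ell|,f)$. For a tower $x$ of height $M\ge f-1$, we may therefore define
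$$(T_\sigma x)_\ell=\mu_\sigma^{-1}Y^kFx_i\qquad(|\ell|\le M+1).\tag{8}$$
Because $Y^{\varphi(i')}F=FY^{i'}$, formula (8) holds for every expression $\ell=c_\sigma+\varphi(i)-k$ with $k\ge0$ and $|i|\le M$. The map $\ell\mapsto i$ in (7) has finite fibres. So $T_\sigma x$ is a tower of height $M+1$.

**Proposition 6.** *Let $u=T_\sigma\big((v_{\sigma,i})_{|i|<f}\big)$. Then $u_\ell=v_{\delta\sigma,\ell}$ whenever $|\ell|<f$.*

*Proof.* The differences $\Delta_\ell=u_\ell-v_{\delta\sigma,\ell}$ form a tower of height $f$. By (6), $\Delta_0=0$ and $\Delta_\ell$ has weight $w_{\delta\sigma}-\langle\ell\rangle$. Suppose the proposition is false, and choose $\ell$ with $\Delta_\ell\ne0$ and $|\ell|$ minimal. Then $|\ell|<f$.

*Step 1: $\Delta_{\ell'}$ is fixed by $K_1$ if $|\ell'|\le|\ell|+1$.* Let $g\in K_1$. By Lemma 4 and (8), $(g-1)u_{\ell'}$ is a linear combination of vectors $u_{\ell''}$ with
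$$|\ell''|\le|\ell|+3-p<\min(|\ell|,0).$$
For such $\ell''$, both $\Delta_{\ell''}$ and $v_{\delta\sigma,\ell''}$ vanish, so $u_{\ell''}=0$. Thus $u_{\ell'}$ is fixed by $K_1$, and so is $\Delta_{\ell'}$.

*Step 2: $\Delta_\ell$ generates an irreducible $K_0$-representation.* By minimality, $\mathfrak n\Delta_\ell=0$ and $\mathfrak n^2\Delta_{\ell+e_j}=0$ for every $j$. Also $Y_j\Delta_{\ell+e_j}=\Delta_\ell\ne0$. With Step 1 this gives
$$\Delta_\ell\in\pi^{I_1},\qquad\Delta_{\ell+e_j}\in\pi[\mathfrak m^2]\setminus\pi[\mathfrak m].$$
Let $w$ be the weight of $\Delta_\ell$. By Lemma 5(b) and (H2), $w\in\mathcal P$ and $w-p^j\notin\mathcal P$ for all $j$. By Lemma 5(c), $w=w(\epsilon')$ for some $\epsilon'$. By Lemma 5(b), $\Delta_\ell$ is a linear combination of the $v_\tau$ with $\tau$ of type $\epsilon'$. It therefore generates a copy of $\sigma_{\epsilon'}$.

*Step 3: this copy is $\delta\sigma$.* For $0\le n<f$, let $V_n$ be the $K_0$-representation generated by the $Fv_{\sigma,i}$ with $|i|\le n$. By (D4), $V_0$ has socle $\delta\sigma$. In particular $\Delta_\ell\in V_{f-1}$.

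In defining $V_n$ we may replace $F$ by $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)\in K_0F$, which normalises $I$. Thus, for $n\ge1$, $V_n/V_{n-1}$ is a quotient of a sum of representations $\operatorname{Ind}_I^{K_0}\chi^s$, where $\chi$ has weight $w_\sigma-\langle i\rangle$ with $i\ge0$ and $|i|=n$. By Lemma 5(a) and (d), $V_{f-1}/V_0$ has no constituent in $W$. Hence $\Delta_\ell$ generates the socle $\delta\sigma$ of $V_0$. Comparing weights gives
$$\langle\ell\rangle\equiv0\pmod{q-1}.$$

*Step 4: $\ell=0$.* Write $\ell$ as in (7). If some $i_{j+1}<0$, then $u_\ell=0$ and $\ell_j<0$, so $\Delta_\ell=0$. Hence $i\ge0$. Step 3 gives $\langle k\rangle\equiv\langle c_\sigma+i\rangle\pmod{q-1}$.

Carry digits in $c_\sigma+i$, by repeatedly replacing $pe_j$ with $e_{j+1}$. This yields a nonzero $k'\in\mathcal B$ with $\langle k'\rangle\equiv\langle k\rangle$ and $|k'|\le|c_\sigma|+|i|$. We also have $k\ne0$, since otherwise $|\ell|\ge|c_\sigma|\ge f$. Nonzero elements of $\mathcal B$ represent distinct classes modulo $q-1$, so $k=k'$. Therefore
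$$f>|\ell|=|c_\sigma|+p|i|-|k|\ge(p-1)|i|.$$
This forces $i=0$, hence $k=c_\sigma$ and $\ell=0$. But $\Delta_0=0$, a contradiction. ∎

**Corollary 7.** *There are vectors $x_{\sigma,\ell}\in\pi$, for $\sigma\in\Sigma$ and $\ell\in\mathbb Z^f$, such that:*

* (a) *$x_{\sigma,0}=v_\sigma$, and $x_{\sigma,\ell}=0$ if $|\ell|\le0$ and $\ell\ne0$;*
* (b) *for every $M$, only finitely many $x_{\sigma,\ell}$ with $|\ell|\le M$ are nonzero;*
* (c) *$Y_jx_{\sigma,\ell}=x_{\sigma,\ell-e_j}$ and $Fx_{\sigma,i}=\mu_\sigma x_{\delta\sigma,\,c_\sigma+\varphi(i)}$;*
* (d) *$x_{\sigma,\ell}\in\pi[\mathfrak m^{|\ell|+1}]$ if $|\ell|\ge0$.*

*Proof.* Put $x^0_\sigma=(v_{\sigma,\ell})_{|\ell|<f}$ and $x^{n+1}_{\delta\sigma}=T_\sigma x^n_\sigma$. Then $x^n_\sigma$ is a tower of height $f-1+n$. Proposition 6 says that $x^1_\sigma$ extends $x^0_\sigma$ for all $\sigma$. Since $T_\sigma$ commutes with truncation, $x^{n+1}_\sigma$ extends $x^n_\sigma$ for all $n$. The union satisfies (a), (b) and (c).

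By (c), $F^nv_{\delta^{-n}\sigma}$ is a nonzero multiple of $x_{\sigma,a}$ for some $a\ge p^{n-1}\mathbf 1$. This vector is fixed by the lower triangular subgroup of $I_1$. By (3) and (a), it is killed by $\mathfrak m^{|a|+1}$. Choose $n$ so that $a\ge\ell$. Then $x_{\sigma,\ell}=Y^{a-\ell}x_{\sigma,a}$, and (d) follows. ∎

## 5. Computing $D_A(\pi)$

Call a basis $(\xi_\sigma)_{\sigma\in\Sigma}$ of an étale $(\varphi,\mathcal O_K^\times)$-module *standard* if, for $\sigma$ of type $\epsilon$ and $a\in\mathcal O_K^\times$,
$$\varphi(\xi_\sigma)=\lambda_{\epsilon_0}^{-1}Y^{-d_\sigma}\xi_{\delta\sigma},\qquad a(\xi_\sigma)\in\bar a^{-w_\sigma}\xi_\sigma+\sum_\tau A_1\xi_\tau.\tag{9}$$

**Proposition 8.** *The module $\operatorname{gr}D_A(\pi)$ is finite free, $\beta$ is bijective, and $D_A(\pi)$ has a standard basis.*

*Proof.* Let $D'=\bigoplus_\sigma A\xi'_\sigma$, filtered by the subspaces $\bigoplus_\sigma A_n\xi'_\sigma$. Define
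$$\Phi:\pi^\vee\to D',\qquad\Phi(\zeta)=\sum_{\sigma\in\Sigma}\ \sum_{\ell\in\mathbb Z^f}\zeta(x_{\sigma,\ell})\,Y^\ell\,\xi'_\sigma.$$
By parts (b), (c) and (d) of Corollary 7, $\Phi$ is well defined, commutes with the $Y_j$, and preserves filtrations. It extends to a filtered $A$-linear map $\Phi:D_A(\pi)\to D'$.

*Step 1: $\Phi$ is a filtered isomorphism.* Complete the $v_\sigma$ to a basis of $\pi^{I_1}$ consisting of weight vectors. Let $\zeta\in\operatorname{gr}^0\pi^\vee$ be an element of the dual basis, dual to a vector of weight $w$. We first recall the argument of [1, Corollary 5.3.5] and [2, Theorem 3.3.2.1] bounding the number of generators.

The elements $y_jz_j$ and $z_jy_j$ send $\zeta$ to functionals on the weight $w$ part of $\pi[\mathfrak m^3]/\pi[\mathfrak m^2]$. This part is zero by (H2). Since $\operatorname{gr}^0\pi^\vee$ generates $\operatorname{gr}\pi^\vee$ and $[y_j,z_j]$ is central, the $y_j$ and $z_j$ commute on $\operatorname{gr}\pi^\vee$, and $y_jz_j$ acts by zero.

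If $\zeta$ is not one of the $v_\sigma^*$, Lemma 5(c) gives $j$ with $w-p^j\in\mathcal P$. Then $y_j\zeta$ is a functional on the weight $w-p^j$ part of $\pi[\mathfrak m^2]/\pi[\mathfrak m]$, so it is also zero.

The image of $\operatorname{gr}\pi^\vee$ generates $\operatorname{gr}D_A(\pi)$ over $\operatorname{gr}A$, where the $y_j$ are invertible. Hence the $v_\sigma^*$ alone generate it. By Corollary 7(a), $\operatorname{gr}\Phi$ sends $v_\sigma^*$ to $\xi'_\sigma$. A linear map sending a generating family to a basis is bijective. By completeness, $\Phi$ is a filtered isomorphism.

*Step 2: a formula for $\psi$ on $A$.* Define the Cartier operator
$$\mathcal C\Big(\sum_\ell b_\ell Y^\ell\Big)=\sum_ib_{\varphi(i)+(p-1)\mathbf 1}Y^i,$$
and put $U=\sum_{k\in\mathcal B}Y^{(p-1)\mathbf 1-k}\varphi(\psi(Y^k))\in R$. Then
$$\psi(b)=\mathcal C(Ub)\qquad(b\in A).$$
Indeed, both sides send $\sum_{k\in\mathcal B}Y^k\varphi(a_k)$ to $\sum_k\psi(Y^k)a_k$. Formula (5) with $d=0$ gives $U\equiv(-1)^{f-1}\pmod{\mathfrak n}$. In particular $U$ is a unit.

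*Step 3: Frobenius.* Make $D'$ an étale $\varphi$-module by setting
$$\varphi(\xi'_\sigma)=\mu_\sigma^{-1}UY^{-d_\sigma}\xi'_{\delta\sigma}.$$
For $b=\sum b_\ell Y^\ell\in A$, Step 2 gives
$$\psi(b\,\xi'_{\delta\sigma})=\mu_\sigma\,\mathcal C(Y^{d_\sigma}b)\,\xi'_\sigma=\mu_\sigma\sum_ib_{c_\sigma+\varphi(i)}Y^i\xi'_\sigma.$$
By Corollary 7(c), we therefore have $\Phi\psi=\psi\Phi$ on $\pi^\vee$. This extends to $D_A(\pi)$ by the rule $\psi(\varphi(b)x)=b\psi(x)$ and continuity. So $\beta$ is bijective, and $\Phi$ commutes with $\varphi$.

Finally, the product $\Omega=\prod_{n\ge0}\varphi^n\big((-1)^{f-1}U\big)$ converges in $1+\mathfrak n$ and satisfies $\Omega=(-1)^{f-1}U\varphi(\Omega)$. Thus $\xi_\sigma=\Phi^{-1}(\Omega\xi'_\sigma)$ satisfies the first condition in (9). The second holds because $\xi_\sigma$ lifts $v_\sigma^*$ and $a(v_\sigma^*)=\bar a^{-w_\sigma}v_\sigma^*$. ∎

## 6. Comparison with the Galois side

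**Proposition 9.** *The module $D_A^\otimes(\bar\rho^\vee(1))^{\oplus r}$ has a standard basis.*

*Proof.* We may assume $r=1$. For $i\in\{0,1\}$, put $b_i=\theta+(1-i)h-\langle\mathbf 1\rangle$. The mod $p$ cyclotomic character is $\omega_f^{\langle\mathbf 1\rangle}$. Hence the module $\mathcal M$ attached to $\bar\rho^\vee(1)$ has a basis $E_0,E_1$ with
$$\varphi_qE_i=\lambda_i^{-1}X^{b_i}E_{i+\kappa},\qquad a(E_i)\in(1+A_1)E_i,$$
where subscripts are read modulo 2. For $\kappa=0$ this is the definition. For $\kappa=1$ we have $\bar\rho^\vee(1)=(\operatorname{ind}\omega_{2f}^{-b_0-qb_1})\otimes\mathrm{unr}(\lambda_0^{-1})$, and we take $E_1=E$ and $E_0=\lambda_0X^{-b_1}\varphi_qE$.

The tensors $E_\epsilon=E_{\epsilon_0}^{(f-1)}\otimes\cdots\otimes E_{\epsilon_{f-1}}^{(0)}$ form a basis of $D_A^\otimes(\bar\rho^\vee(1))$. They satisfy
$$\varphi(E_\epsilon)=\lambda_{\epsilon_0}^{-1}X^{b_{\epsilon_0}}E_{\delta\epsilon},\qquad a(E_\epsilon)\in(1+A_1)E_\epsilon.$$
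Put $\eta_j=\epsilon_j-\epsilon_{j+1}$ and $H_j=\sum_{i=j}^{f-1}p^{i-j}h_i$. Thus $H_0=h$, $H_f=0$ and $H_j-pH_{j+1}=h_j$. The following monomials give a closed form for the changes of basis in [3, §3.9]:
$$B_\epsilon=Y_0^{b_{\epsilon_0}}\prod_{j=0}^{f-1}Y_{j+1}^{H_{j+1}\eta_j+m_j}.$$

Consider the monomial $\varphi(B_\epsilon)/(X^{b_{\epsilon_0}}B_{\delta\epsilon})$. For $0<j<f$, its exponent of $Y_j$ is
$$(pH_{j+1}-H_j)\eta_j+(p-1)m_j=d_j(\epsilon).$$
Its exponent of $Y_0$ is $(pH_1-h)\eta_0+pm_0-m_f$. This equals $d_0(\epsilon)$, because $m_f=m_0-\kappa\eta_0$. So the monomial is $Y^{d(\epsilon)}$.

Write $B_\epsilon=Y^\ell$. Summation by parts gives, modulo $q-1$,
$$\langle\ell\rangle\equiv b_{\epsilon_0}+\sum_{j=0}^{f-1}p^{j+1}(H_{j+1}\eta_j+m_j)=\theta+h-\langle\mathbf 1\rangle+\sum_{j=0}^{f-1}p^j(pm_j-h_j\epsilon_j)=w(\epsilon).$$
These two identities say that $\xi_\epsilon=B_\epsilon^{-1}E_\epsilon$ satisfies (9). ∎

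**Proof of Theorem 1.** By Propositions 8 and 9, we may identify $D_A(\pi)$ and $D_A^\otimes(\bar\rho^\vee(1))^{\oplus r}$ as $\varphi$-modules, by matching standard bases. It remains to show that the two actions of $\mathcal O_K^\times$ agree. We use a leading-term argument, as in [3, §2.2].

Let $\gamma_1,\gamma_2$ be the two operators attached to some $a\in\mathcal O_K^\times$. The map $\gamma_1^{-1}\gamma_2-1$ is $A$-linear and commutes with $\varphi$. By (9), its matrix $(G_{\tau\sigma})$ has entries in $A_1$.

Since $\delta^{2f}=1$ and $0\le d_j\le p-2$, iterating (9) gives
$$\varphi^{2f}(\xi_\sigma)\in\mathbb F^\times Y^{-L_\sigma}\xi_\sigma,$$
where all coordinates of $L_\sigma\in\mathbb Z^f$ lie in $[0,q^2-1)$. Consequently
$$\varphi^{2f}(G_{\tau\sigma})\in\mathbb F^\times\,Y^{L_\tau-L_\sigma}G_{\tau\sigma}.$$
Suppose $G_{\tau\sigma}\ne0$. Let $Y^\ell$ be its least monomial, ordering first by degree and then lexicographically. As $\varphi^{2f}(Y^\ell)=Y^{q^2\ell}$, we get $(q^2-1)\ell=L_\tau-L_\sigma$. The bounds on the coordinates force $\ell=0$, which contradicts $G_{\tau\sigma}\in A_1$. Hence $\gamma_1=\gamma_2$. ∎
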